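\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\card{card}
\DeclareMathOperator\osc{osc}
\DeclareMathOperator\Lip{Lip}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\bm{\mathbf m}
\let\eps\varepsilon
\let\f\varphi

\begin{document}

\title[Quasisymmetric classes of Laakso spaces]{Quasisymmetric Equivalence Classes and Rigidity of Laakso Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

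\begin{abstract}
Laakso spaces are the standard examples of Loewner spaces of arbitrary dimension $Q>1$. Each is built from a number of sheets and a sequence of subdivision numbers. We solve the quasisymmetric classification problem for these spaces. Every quasisymmetric homeomorphism between two Laakso spaces is an isometry, and the defining data form a complete invariant. This follows from a Liouville theorem: a locally quasisymmetric homeomorphism between connected open subsets multiplies all lengths by one constant.

We also obtain the local classification. Two Laakso spaces of the same dimension have bi-Lipschitz equivalent subsets of positive measure if and only if they have the same number of sheets and their sequences have a common tail. The same condition decides whether an open subset of one embeds quasisymmetrically in the other.

In particular, no Laakso space is quasisymmetric to the boundary of a hyperbolic group. In every dimension $Q>1$ there are continuum many quasisymmetrically co-Hopfian Laakso spaces, none of which embeds quasisymmetrically in another.
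\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

An embedding $\f\colon(X,d)\to(X',d')$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
d(x,y)\le t\,d(x,z)\quad\Longrightarrow\quad d'(\f x,\f y)\le\eta(t)\,d'(\f x,\f z)
\]
for all $x,y,z\in X$ and $t\ge0$. It is \emph{locally quasisymmetric} if each point has a neighbourhood on which it is quasisymmetric. Two spaces are \emph{quasisymmetrically equivalent} if some homeomorphism between them is quasisymmetric. Bi-Lipschitz maps are quasisymmetric, and so are the boundary maps of quasi-isometries between hyperbolic groups.

A basic problem of analysis on metric spaces is to decide which of the standard fractals are quasisymmetrically equivalent, and to find all the equivalences; see the surveys of Bonk~\cite{Bonk} and Kleiner~\cite{Kle}. The problem is of particular interest for the \emph{Loewner spaces} of Heinonen and Koskela~\cite{HK}, where most of classical quasiconformal theory remains valid.

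Loewner spaces of non-integer dimension first appeared in two families. One consists of boundaries of hyperbolic buildings~\cite{BP99}, whose quasisymmetric maps were determined by Bourdon and Pajot~\cite{BP00} and Xie~\cite{Xie}. The other was constructed by Laakso~\cite{Laa} and contains spaces of every dimension $Q>1$. We know of no earlier result which determines the quasisymmetric maps of a Laakso space, or which separates two Laakso spaces of the same dimension. This paper gives the complete answer for Laakso's family.

\subsection{Main results}

Fix an integer $n\ge2$ and a bounded sequence $\bm=(m_k)_{k\ge1}$ of integers $m_k\ge2$. Write $M_0=1$ and $M_k=m_1\cdots m_k$. We always assume that, for some $Q>1$,
\begin{equation}\label{eq:Q}
0<\inf_k\frac{M_k^{Q-1}}{n^k}\le\sup_k\frac{M_k^{Q-1}}{n^k}<\infty.
\end{equation}
The sets of \emph{wormhole heights}
\[
W_k=\{i/M_k\colon 0<i<M_k,\ m_k\nmid i\},\qquad k\ge1,
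\]
are pairwise disjoint. Consecutive points of $W_k$ are at most $2/M_k$ apart.

\begin{defn}[Laakso space]
Let $\Sigma=\{1,\dots,n\}^\N$. In $[0,1]\times\Sigma$, identify $(t,a)$ with $(t,b)$ whenever $t\in W_k$ and $a,b$ differ only in the $k$th digit. The quotient is the \emph{Laakso space} $X=X(n,\bm)$. We write $[t,a]$ for its points and $h([t,a])=t$ for the \emph{height}. The distance $d(x,y)$ is the infimum of the total variation of $h\circ\gamma$ over all paths $\gamma$ from $x$ to~$y$. The measure $\mu$ is the image of the product of Lebesgue measure and the uniform Bernoulli measure on~$\Sigma$.
\end{defn}

The space $X$ is compact and geodesic. It is Ahlfors $Q$-regular, that is, $\mu(B(x,r))$ is comparable to $r^Q$ for $r\le1$. It also supports a Poincar\'e inequality and so is a Loewner space~\cite{Laa,CK15}, although our proofs do not use this. Throughout the paper $X'=X(n',\bm')$ is a second Laakso space, and a prime marks each object attached to it.

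Our main result is a Liouville theorem.

\begin{thm}\label{t:liouville}
Let $U\subset X$ and $U'\subset X'$ be nonempty connected open sets and $\f\colon U\to U'$ a locally quasisymmetric homeomorphism. Then there is $\lambda>0$ such that $\f$ multiplies the length of every path by~$\lambda$.
\end{thm}

For maps of the whole space we obtain the complete invariant.

\begin{thm}\label{t:global}
Every quasisymmetric homeomorphism of $X$ onto $X'$ is an isometry. Moreover, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $X$ and $X'$ are quasisymmetrically equivalent;
\item $X$ and $X'$ are bi-Lipschitz equivalent;
\item $n=n'$ and $m_k=m'_k$ for all $k\ge1$.
\end{enumerate}
\end{thm}

\begin{rem}
The rigidity does not come from a shortage of symmetries. Every nonempty open subset of $X$ contains the support of a nontrivial isometry (Definition~\ref{d:twist}), and these isometries are a main tool in the proof.
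\end{rem}

A hyperbolic group acts on its boundary by quasisymmetric maps. An element of infinite order has an attracting fixed point, so it cannot be conjugate to an isometry of~$X$. Theorem~\ref{t:global} therefore gives

\begin{cor}
No Laakso space is quasisymmetrically equivalent to the boundary of a hyperbolic group.
\end{cor}

\subsection{Local classification}

An integer $j$ is called a \emph{shift} from $\bm$ to $\bm'$ if $m'_{k+j}=m_k$ for all large~$k$.

\begin{thm}\label{t:local}
Suppose that $Q=Q'$. Then the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item Some subset of $X$ of positive measure has a bi-Lipschitz embedding in~$X'$;
\item some nonempty open subset of $X$ has a quasisymmetric embedding in~$X'$;
\item some nonempty open subsets of $X$ and $X'$ are similar;
\item $n=n'$ and there is a shift from $\bm$ to $\bm'$.
\end{enumerate}
\end{thm}

\begin{exmp}\label{e:24}
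Let $n=m_k=2$ and $n'=m'_k=4$ for all $k$, so that $Q=Q'=2$. Before the identifications are made, the two products of an interval and a Cantor set are bi-Lipschitz equivalent in their natural metrics: one groups the binary digits in pairs. By Theorem~\ref{t:local}, the two Laakso spaces have no bi-Lipschitz equivalent subsets of positive measure.
\end{exmp}

\begin{exmp}
Let $n=n'=2$, $\bm=(3,4,3,4,\dots)$ and $\bm'=(4,3,4,3,\dots)$. Then $X$ and $X'$ have similar open subsets, but they are not quasisymmetrically equivalent.
\end{exmp}

A space is \emph{quasisymmetrically co-Hopfian} if all its quasisymmetric embeddings in itself are onto.

\begin{thm}\label{t:cohopf}
If $\bm$ is not eventually periodic, then every quasisymmetric embedding of $X$ in itself is a surjective isometry. For each $Q>1$ there are continuum many such spaces of dimension $Q$, none of which embeds quasisymmetrically in another.
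\end{thm}

Our method uses both the arithmetic position of the wormholes and the symmetry between the sheets. It leaves the following question open.

\begin{ques}
Which of the inverse limits of graphs studied in~\cite{CK15} satisfy the conclusion of Theorem~\ref{t:liouville}?
\end{ques}

Here is the plan of the paper. Section~\ref{s:known} compares our results with earlier work. Section~\ref{s:comp} describes the components of $X$ over an interval of heights. Section~\ref{s:ideas} explains the ideas of the proof and prepares three tools. In Section~\ref{s:jac} we compute the Jacobian of a bi-Lipschitz map and deduce an area inequality for quasisymmetric maps. Theorems~\ref{t:liouville} and~\ref{t:global} are proved in Section~\ref{s:proof}, and Theorems~\ref{t:local} and~\ref{t:cohopf} in Section~\ref{s:local}.

\section{Known Results on Rigidity}\label{s:known}

\subsection{About Laakso spaces}

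Much is known about the geometry of a single Laakso space. Cheeger and Kleiner realized it as an inverse limit of graphs and embedded it in $L_1$~\cite{CK13}, and they studied its Poincar\'e inequality and differentiable structure~\cite{CK15}. Recent work treats the conformal dimension of Laakso-type fractals~\cite{AER} and Laakso spaces with shortcuts~\cite{BW}. The number $Q$ is a quasisymmetric invariant by the modulus arguments of Pansu~\cite{PanD} and Tyson~\cite{Tys}. Theorem~\ref{t:local} shows that it is far from complete, even locally.

\subsection{The connected case}

Rigidity theorems for Carnot groups~\cite{PanC} and for boundaries of buildings~\cite{BP00,Xie} have two stages. One first proves that a quasisymmetric map is conformal almost everywhere, and then classifies the conformal maps. We follow this outline. In those settings a large group acts on the space, whereas all quasisymmetric self-maps of a Laakso space turn out to be isometries. Both stages therefore need different arguments.

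For square Sierpi\'nski carpets, rigidity was proved by Bonk and Merenkov~\cite{BM}; see also~\cite{WW}. Merenkov~\cite{Mer} found a quasisymmetrically co-Hopfian carpet. Hakobyan~\cite{Hak} found co-Hopfian Menger curves and showed that Menger curves fall into uncountably many quasisymmetric classes. Their spaces are obtained by cutting slits. The spaces in Theorem~\ref{t:cohopf} are Loewner spaces, and their dimension can be prescribed.

\subsection{The totally disconnected case}

Cooper and Pignataro~\cite{CP} and Falconer and Marsh~\cite{FM} observed that a bi-Lipschitz map between self-similar Cantor sets can distort measure only by special factors, since it has to respect the clopen pieces. This gives algebraic invariants. We borrow their idea. A Laakso space has no clopen pieces, and we use the components over an interval of heights in their place. Example~\ref{e:24} shows that the resulting invariant is finer than that of the underlying Cantor set.

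\section{The Components over an Interval}\label{s:comp}

By the definition of $d$, the length of a path $\gamma$ in $X$ equals the variation of $h\circ\gamma$. A path $t\mapsto[t,a]$ is called \emph{vertical}. We write $\partial X=h^{-1}(\{0,1\})$.

For a nonempty relatively open interval $I\subset[0,1]$, the set
\[
\Delta(I)=\{k\ge1\colon W_k\cap I=\emptyset\}
\]
is finite. Put $\kappa(I)=n^{\card\Delta(I)}$. A connected component of $h^{-1}(I)$ is called a \emph{component over}~$I$. The distance formula in the next lemma is due to Laakso~\cite{Laa}; we include a proof.

\begin{lem}\label{l:comp}
\begin{enumerate}[\upshape(a)]
\item The components over $I$ are obtained by prescribing the digits with indices in $\Delta(I)$. Each has measure $|I|/\kappa(I)$ and diameter at most $2|I|$.
\item For $x=[s,a]$ and $y=[t,b]$,
\[
d(x,y)=\inf_I\bigl(2|I|-|s-t|\bigr),
\]
where $I$ contains $s,t$ and satisfies $a_k=b_k$ for all $k\in\Delta(I)$.
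\item For every $\eps>0$, there are points arbitrarily close to $y$ which are joined to $x$ by finitely many vertical paths of total length at most $d(x,y)+\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
The identifications over $I$ do not involve the digits in $\Delta(I)$. So prescribing these digits divides $h^{-1}(I)$ into $\kappa(I)$ disjoint open sets of equal measure.

Let $x,y$ lie in one of these sets, with $s\le t$. We can choose a compact interval $[p,q]\subset I$ containing $s$, $t$ and a point $w_k\in W_k$ for each $k\notin\Delta(I)$. Descend vertically from $x$ to height $p$. Then ascend to height $q$, changing the $k$th digit from $a_k$ to $b_k$ at height $w_k$. Finally descend to~$y$. This path is continuous, because at a given height the only digit which can jump is the one forgotten there. Its length is $2(q-p)-(t-s)$. This proves (a) and one inequality in~(b).

Conversely, a path from $x$ to $y$ whose heights fill $[p,q]$ has length at least $2(q-p)-|s-t|$. It stays in one component over any $I\supset[p,q]$. This proves~(b). For (c), change only the first $k$ digits in the above construction and let $k\to\infty$.
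\end{proof}

\begin{defn}[counting function]
Define a nonincreasing function $K$ on $(0,1]$ by
\[
K(\ell)=n^k\quad\text{for } 1/M_{k+1}<\ell\le1/M_k .
\]
\end{defn}

\begin{lem}\label{l:count}
For every open interval $I\subset(0,1)$ we have $K(|I|)/n\le\kappa(I)\le K(|I|)$. Also $\kappa([0,\ell))=\kappa((1-\ell,1])=K(\ell)$.
\end{lem}

\begin{proof}
Let $1/M_{k+1}<|I|\le1/M_k$. Then $I$ contains at most one multiple of $1/M_k$, so it misses at least $k-1$ of the sets $W_1,\dots,W_k$. It contains a multiple of $1/M_{k+1}$, so it meets one of $W_1,\dots,W_{k+1}$. For $i\ge k+2$ we have $|I|>2/M_i$, so $I$ meets~$W_i$. Hence $k-1\le\card\Delta(I)\le k$. The last statement holds because $\min W_i=1/M_i$ and $W_i$ is symmetric about~$1/2$.
\end{proof}

Together with \eqref{eq:Q}, these two lemmas also give the Ahlfors regularity of~$\mu$.

\begin{defn}[cell]
An \emph{open cell} $C^\circ$ of level $k$ is a component over an interval $(i/M_k,(i+1)/M_k)$. It is obtained by prescribing the first $k$ digits. Its closure $C$ is a \emph{cell}.
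\end{defn}

A cell of level $k$ has diameter at most $2/M_k$ and measure $M_k^{-1}n^{-k}$, which is comparable to $M_k^{-Q}$. If $z\in C$ has the middle height, then $B(z,1/(2M_k))\subset C^\circ$.

\begin{lem}\label{l:geom}
\begin{enumerate}[\upshape(a)]
\item Let $U\subset X$ be open and $\f\colon U\to X'$ continuous. If $h'\circ\f$ is $\lambda$-Lipschitz on every vertical path in $U$, then $\f$ is locally $\lambda$-Lipschitz.
\item Let $V$ be a component over an open interval $I$ with an endpoint $t\in W_i$, and let $x\in\overline V$ have height~$t$. If $y\in\overline V$ has height $t$ and is close enough to $x$, then $x$ and $y$ are joined in $\overline V$ by a path of length $d(x,y)$.
\item If $U\subset X$ is open and connected, then so is $U\setminus\partial X$.
\item A point belongs to $\partial X$ if and only if it is not an interior point of a geodesic.
\end{enumerate}
\end{lem}

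\begin{proof}
(a) The map $\f$ multiplies the length of a vertical path by at most $\lambda$. Apply Lemma~\ref{l:comp}(c).

(b) Write $x=[t,a]$ and $y=[t,b]$, where $a,b$ have the digits prescribed by $V$ and $a_i=b_i$. Let $k$ be the first index with $a_k\ne b_k$. If $y$ is close to $x$, then $k>i$ and $1/M_k<|I|$. The interval $(t-1/M_k,t+1/M_k)$ misses $W_k$, so $d(x,y)\ge2/M_k$. On the other hand, $t\pm1/M_l\in W_l$ for all $l\ge k$. We can therefore move a distance $1/M_k$ into $V$, changing the digits on the way, and return vertically to~$y$.

(c) The set $\partial X$ is closed and nowhere dense. Each of its points has arbitrarily small neighbourhoods $N$ with $N\setminus\partial X$ connected, namely components over $[0,1/M_k)$ or $(1-1/M_k,1]$. Suppose that $U\setminus\partial X$ splits into two nonempty open sets. Their closures meet at a point of $U\cap\partial X$. Then $N\setminus\partial X$ meets both sets, which is impossible.

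(d) Vertical paths are geodesics, so it suffices to consider a point of height $0$; height $1$ is symmetric. If it is interior to a geodesic, it lies on a geodesic whose endpoints have heights $s,t>0$. Let $[0,q]$ be the set of heights on this geodesic. Its length is at least $2q-|s-t|$. Choose $0<\eps<\delta<\min(s,t,q/3)$. If $W_k$ meets $[0,\delta]$, then $1/M_k\le\delta$, and so $W_k$ also meets $(\delta,3\delta]$. Thus $(\delta,q+\eps)\cap[0,1]$ is admissible in Lemma~\ref{l:comp}(b). The endpoints are then at distance less than $2q-|s-t|$, a contradiction.
\end{proof}

\section{Main Ideas of the Proof}\label{s:ideas}

We study a map $\f$ through the real function $u=h'\circ\f$. At a typical point, $u$ is close to an affine function of $h$. So $\f$ nearly respects the components over short intervals, and the counting functions $K$ and $K'$ must match. This determines the Jacobian of $\f$ in terms of the slope of~$u$. Jensen's inequality then shows that a quasisymmetric self-map which fixes $\partial X$ preserves height. We apply this to the conjugates of isometries with small support, and conclude that $u$ is locally a function of the height on each sheet.

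\subsection{The vertical derivative}

For a real function $w$ on an open set $U\subset X$, write $Dw([t,a])=\frac{d}{dt}w([t,a])$ where this exists. The wormhole heights form a null set and cause no ambiguity. A continuous function $w$ is \emph{ACL} if, for almost every $a\in\Sigma$, it is absolutely continuous on each compact vertical path $t\mapsto[t,a]$ in~$U$.

The next lemma is the form taken by Cheeger's differentiation theorem on $X$; see~\cite{Che,CK15}. Here is a short direct proof.

\begin{lem}\label{l:diff}
If $w\colon X\to\R$ is Lipschitz, then for almost every $x$,
\[
w(y)=w(x)+Dw(x)\bigl(h(y)-h(x)\bigr)+o(d(x,y))\quad\text{as }y\to x.
\]
\end{lem}

\begin{proof}
Let $x$ be a Lebesgue point of $Dw$ and put $g=w-Dw(x)h$. For a cell $C$ of level $k$, let $e(C)$ be the mean of $|Dg|$ over~$C$. Two vertical paths crossing $C$ meet if they differ only in the digit $k+1$. So the oscillation of $g$ on their union is at most the sum of the integrals of $|Dg|$ along them. Averaging over the later digits, we see that the means of $g$ over any two subcells of level $k+1$ differ by at most $2n\,e(C)/M_k$. Repeating this $p$ times gives
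\[
\osc_C g\le A_p\,e(C)/M_k+4\Lip(g)/M_{k+p},
\]
where $A_p$ does not depend on $k$ or $C$.

The connected ball $B(x,1/M_k)$ meets a bounded number of cells of level $k$. For these cells $e(C)\to0$ as $k\to\infty$. Since $p$ is arbitrary, the oscillation of $g$ on the ball is $o(1/M_k)$. The lemma follows because $\bm$ is bounded.
\end{proof}

\subsection{The height minimizes energy}

\begin{lem}\label{l:jensen}
Let $V\subset X\setminus\partial X$ be open, and let $v$ be an ACL function on $X$ with $v=h$ outside~$V$. Then
\[
\int_V|Dv|^Q\,d\mu\ge\mu(V),
\]
with equality only if $v=h$.
\end{lem}

\begin{proof}
We may assume that the integral is finite. On almost every vertical line, $v-h$ is absolutely continuous and vanishes at both ends, and its derivative vanishes almost everywhere outside $V$. Hence $\int_VDv\,d\mu=\mu(V)$, and Jensen's inequality applies. Since $Q>1$, equality forces $Dv=1$ almost everywhere. Then $v=h$ on almost every vertical line, and so everywhere.
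\end{proof}

\subsection{Twists}

Let $x=[t,a]$, where $t$ lies in an open interval $I$ bounded by two consecutive points of $W_k$. Put
\[
S=\bigl\{[s,b]\colon s\in\overline I,\ b_i=a_i\text{ for all }i\in\Delta(I)\setminus\{k\}\bigr\}.
\]
This is the union of the closures of $n$ components over $I$, and any two of these closures meet. So $\diam S\le4|I|\le8/M_k$.

\begin{defn}[twist]\label{d:twist}
A \emph{twist} of level $k$ at $x$ is a map which applies a fixed permutation to the $k$th digit on $S$ and is the identity outside~$S$.
\end{defn}

The frontier of $S$ lies over the endpoints of $I$, where the $k$th digit is forgotten. Hence a twist is a homeomorphism of $X$. It preserves height and therefore length, so it is an isometry.

\section{The Jacobian}\label{s:jac}

Suppose that $Q=Q'$, $n=n'$ and $j$ is a shift from $\bm$ to $\bm'$. Write $\rho_k=M_k^{Q-1}/n^k$. For large $k$, the numbers
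\begin{equation}\label{eq:c}
\lambda_j=\frac{M_k}{M'_{k+j}},\qquad c=\lambda_j^{1-Q}n^{-j}=\frac{\rho'_{k+j}}{\rho_k}
\end{equation}
do not depend on~$k$.

The number $c$ does not depend on $j$ either. Indeed, if $j+p$ is another shift, then $\bm'$ is eventually $p$-periodic. So $\rho'_{k+p}/\rho'_k$ is eventually constant, and the constant is $1$ by~\eqref{eq:Q}. We write $c=c(X,X')$. Note that $c(X,X)=1$ and $c(X',X)=1/c(X,X')$.

\subsection{Bi-Lipschitz maps}

\begin{prop}\label{p:jac}
Suppose that $Q=Q'$. Let $E\subset X$ be compact with $\mu(E)>0$, let $\f\colon E\to X'$ be a bi-Lipschitz embedding, and let $u\colon X\to\R$ be a Lipschitz extension of $h'\circ\f$. Let $J$ be the density of the measure $A\mapsto\mu'(\f(A\cap E))$. Then $n=n'$, and for almost every $x\in E$ there is a shift $j$ such that
\[
|Du(x)|=\lambda_j\quad\text{and}\quad J(x)=c(X,X')\,|Du(x)|^Q .
\]
\end{prop}

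\begin{proof}
Let $L$ be the bi-Lipschitz constant of $\f$, and let $v$ be a Lipschitz extension of $h\circ\f^{-1}$ to~$X'$. Both $\f$ and $\f^{-1}$ preserve null sets. So almost every $x\in E$ has the following properties.
\begin{itemize}
\item The point $x$ is not in $\partial X$, it is a density point of $E$ and a Lebesgue point of $J$, and the conclusion of Lemma~\ref{l:diff} holds for $u$ at~$x$.
\item The corresponding statements hold for $\f^{-1}$ and $v$ at $x'=\f(x)$, and the Jacobian of $\f^{-1}$ at $x'$ is $1/J(x)\in(0,\infty)$.
\end{itemize}
Fix such a point, and put $\alpha=Du(x)$ and $\beta=Dv(x')$. For $y\in E$,
\[
h(y)-h(x)=v(\f y)-v(x')=\alpha\beta\bigl(h(y)-h(x)\bigr)+o(d(x,y)).
\]
As $x$ is a density point, there are $y\in E\setminus\{x\}$ tending to $x$ with $|h(y)-h(x)|\ge d(x,y)/2$. Thus $\alpha\beta=1$. Write $\theta=|\alpha|/J(x)$.

\medskip
\emph{Step 1.} We claim that, for each $\tau\in(0,1)$ and all sufficiently small $\ell$,
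\begin{equation}\label{eq:KK}
\tau^2\theta K(\ell/\tau)\le K'(|\alpha|\ell)\le\tau^{-2}\theta K(\tau\ell).
\end{equation}

For large $k$, let $I'$ be an interval $(i/M'_k,(i+1)/M'_k)$ whose closure contains $h'(x')$. Put
\[
T(t)=h'(x')+\alpha\bigl(t-h(x)\bigr),\qquad r=|I'|/|\alpha|.
\]
Let $I$ be the open interval of length $\tau r$ concentric with $T^{-1}(I')$. Let $V$ be a component over $I$ which meets a vertical line through~$x$. Then $V\subset B(x,3r)$, and $\mu(V)\ge\tau r/K(\tau r)$ by Lemmas~\ref{l:comp} and~\ref{l:count}. In particular $\mu(V)$ is comparable to $r^Q$. Since $x$ is a Lebesgue point of $J$, for large $k$ we have
\begin{equation}\label{eq:lower}
\mu'(\f(V\cap E))\ge\tau J(x)\mu(V)\ge\tau^2J(x)\,r/K(\tau r).
\end{equation}

We next show that $\f(V\cap E)$ lies in one component over~$I'$. Fix $\delta\in(0,1)$ with
\[
(|\alpha|+1+3L)\delta<|\alpha|(1-\tau)/2 .
\]
For large $k$, every point of $V$ is within $\delta r$ of $E$, and $|u-T\circ h|\le\delta r$ on $B(x,4r)$. Since $V$ is connected, any two points of $V\cap E$ are the ends of a chain $y_0,\dots,y_p$ in $E$ with
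\[
d(y_i,y_{i+1})\le3\delta r,\qquad\dist(y_i,V)\le\delta r .
\]
The height of $\f(y_i)$ is within $(|\alpha|+1)\delta r$ of $T(I)$. A geodesic from $\f(y_i)$ to $\f(y_{i+1})$ has length at most $3L\delta r$. The distance from $T(I)$ to the complement of $I'$ is $|\alpha|(1-\tau)r/2$. So all these geodesics stay over $I'$, as required.

It follows that $\mu'(\f(V\cap E))\le|\alpha|r/(n')^k$. Comparing this with \eqref{eq:lower}, we get
\[
(n')^k\le\tau^{-2}\theta K(\tau r).
\]
If $1/M'_{k+1}<|\alpha|\ell\le1/M'_k$, then $K'(|\alpha|\ell)=(n')^k$ and $\ell\le r$. Since $K$ is nonincreasing, the right inequality in \eqref{eq:KK} follows. The left inequality is the same statement for $\f^{-1}$, where $\alpha$ and $\theta$ are replaced by their reciprocals.

\medskip
\emph{Step 2.} We now compare the jumps of the step functions $K$ and $\tilde K(\ell)=K'(|\alpha|\ell)$. Take $\tau$ with $\tau^{-4}<2$, and let
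\[
P_k=\bigl(1/(\tau M_{k+1}),\ \tau/M_k\bigr].
\]
For large $k$, \eqref{eq:KK} shows that the values of $\tilde K$ on $P_k$ lie in $[\tau^2\theta n^k,\tau^{-2}\theta n^k]$. This interval contains at most one power of $n'$. So $\tilde K$ is constant on $P_k$, and its values on $P_k$ and $P_{k-1}$ differ. Consecutive jump points of $\tilde K$ have ratio at least $2$. Hence $\tilde K$ has exactly one jump in $[\tau/M_k,1/(\tau M_k)]$.

Consequently there is an integer $j$ such that $\tilde K=(n')^{k+j}$ on $P_k$ for all large $k$. The jump just found is at $1/(|\alpha|M'_{k+j})$. The intervals $P_k$ increase with $\tau$, so $j$ does not depend on $\tau$. Letting $\tau\to1$, we obtain
\[
\lim_{k\to\infty}\frac{(n')^{k+j}}{n^k}=\theta,\qquad
\lim_{k\to\infty}\frac{M_k}{M'_{k+j}}=|\alpha|.
\]
The first limit gives $n=n'$ and $\theta=n^j$. The second gives $m_k/m'_{k+j}\to1$. These are ratios of bounded integers, so $j$ is a shift and $|\alpha|=\lambda_j$. Finally $J(x)=\lambda_jn^{-j}=c\lambda_j^Q$ by~\eqref{eq:c}.
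\end{proof}

\subsection{Quasisymmetric maps}

The inequality $Q'\ge Q$ and the ACL property below are instances of the results in~\cite{PanD,Tys}. We repeat the standard packing argument. What is new is the exact constant in~\eqref{eq:area}.

\begin{prop}\label{p:area}
Let $U\subset X$ be a nonempty open set, $\f\colon U\to X'$ a locally quasisymmetric embedding and $u=h'\circ\f$. Then $Q'\ge Q$. If $Q'=Q$, then
\begin{enumerate}[\upshape(a)]
\item $u$ is ACL;
\item $n=n'$ and there is a shift from $\bm$ to $\bm'$;
\item at almost every point, either $Du=0$ or $|Du|=\lambda_j$ for some shift~$j$;
\item for every Borel set $A\subset U$,
\begin{equation}\label{eq:area}
\mu'(\f(A))\ge c(X,X')\int_A|Du|^Q\,d\mu .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
All the statements are local, so we may assume that $\f$ is $\eta$-quasisymmetric. We may also assume $Q'\le Q$. Write
\[
\Lambda(x,r)=\sup\{d'(\f x,\f y)\colon y\in U,\ d(x,y)\le r\}.
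\]
Suppose that $d(x_i,x_l)\ge r_i/2$ whenever $i\ne l$. Then $\Lambda(x_i,r_i)\le\eta(2)\,d'(\f x_i,\f x_l)$. So the balls $B\bigl(\f x_i,\Lambda(x_i,r_i)/(2\eta(2))\bigr)$ are disjoint, and Ahlfors regularity gives
\begin{equation}\label{eq:pack}
\sum_i\Lambda(x_i,r_i)^{Q'}\le A_0 ,
\end{equation}
where $A_0$ depends only on $\eta$ and~$X'$.

Fix a cell $C_0\subset U$. In each subcell $C$ of level $k$ choose a point $z_C$ of middle height. These points are at least $1/M_k$ apart. Let $g_k=2M_k\Lambda(z_C,2/M_k)$ on~$C^\circ$. Then $g_k\ge M_k\diam\f(C)$ on $C^\circ$. Hence, along a vertical path in $C_0$,
\begin{equation}\label{eq:ug}
d'\bigl(\f[s,a],\f[t,a]\bigr)\le\int_s^tg_k([\xi,a])\,d\xi
\quad\text{if $s<t$ are multiples of $1/M_k$}.
\end{equation}
By \eqref{eq:pack}, the integrals $\int_{C_0}g_k^Q\,d\mu$ are bounded, and they tend to $0$ if $Q'<Q$. In the latter case Fatou's lemma and \eqref{eq:ug} make $\f$ constant on almost every vertical path in $C_0$, which is absurd. So $Q'=Q$.

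Again by Fatou's lemma, on almost every vertical path in $C_0$ some subsequence of $(g_k)$ is bounded in $L^Q$. By \eqref{eq:ug}, H\"older's inequality and continuity, $\f$ is absolutely continuous on such a path. This proves~(a).

A nonconstant path in $X'$ has nonconstant height. So the set $G=\{Du\ne0\}$ has positive measure. On $G$ we have $\liminf_{r\to0}\Lambda(x,r)/r>0$. By the $5r$-covering lemma and \eqref{eq:pack}, the set where $\limsup_{r\to0}\Lambda(x,r)/r>R$ has measure $O(R^{-Q})$. Thus almost every point of $G$ belongs, for some $p\in\N$, to
\[
G_p=\{x\colon r/p\le\Lambda(x,r)\le pr\text{ for all }r<1/p\}.
\]
For $r=d(x,y)$ we have $\Lambda(x,r)/\eta(1)\le d'(\f x,\f y)\le\Lambda(x,r)$. So $\f$ is bi-Lipschitz on each subset of $G_p$ of diameter less than~$1/p$.

Up to a null set, $G$ is therefore a countable disjoint union of compact sets $E$ of positive measure on which $\f$ is bi-Lipschitz. A Lipschitz extension of $u|_E$ has the same vertical derivative as $u$ almost everywhere on~$E$. Applying Proposition~\ref{p:jac} to each $E$ and summing, we obtain (b), (c) and~(d).
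\end{proof}

\begin{cor}\label{c:height}
If a locally quasisymmetric homeomorphism $\psi$ of $X$ fixes $\partial X$ pointwise, then $h\circ\psi=h$.
\end{cor}

\begin{proof}
Since $c(X,X)=1$, \eqref{eq:area} gives $\int_X|D(h\circ\psi)|^Q\,d\mu\le1$. This is the case of equality in Lemma~\ref{l:jensen} with $V=X\setminus\partial X$.
\end{proof}

\section{The Proofs of Theorems~\ref{t:liouville} and~\ref{t:global}}\label{s:proof}

Let $\f\colon U\to U'$ be as in Theorem~\ref{t:liouville}. Proposition~\ref{p:area} applies to both $\f$ and $\f^{-1}$. So $Q=Q'$, and $c=c(X,X')$ is defined. Write
\[
u=h'\circ\f,\qquad\Omega=U\setminus\bigl(\partial X\cup\f^{-1}(\partial X')\bigr).
\]
By Lemma~\ref{l:geom}(c), used once in $X$ and once in $X'$, the open set $\Omega$ is connected. Call a cell $C$ of level $k$ \emph{interior} if $\dist(C,X\setminus\Omega)>8/M_k$.

\subsection{Interior cells}

\begin{lem}\label{l:affine}
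On each interior cell $C$ we have $u=\alpha_Ch+\beta_C$ for some constants $\alpha_C\ne0$ and $\beta_C$.
\end{lem}

\begin{proof}
Let $k$ be the level of $C$. We first show that $u$ depends only on the height on~$C$.

Let $x=[t,a]\in C$ and $i>k$. If $t\in W_i$, then changing the digit $a_i$ does not change~$x$. Otherwise $t$ lies between two consecutive points of $W_i$, and the change is made by a twist $\sigma$ of level $i$ at $x$. Its support $S$ is a compact subset of $\Omega$. Define $\psi=\f\circ\sigma\circ\f^{-1}$ on $U'$, and let $\psi$ be the identity outside $\f(S)$. Then $\psi$ is a locally quasisymmetric homeomorphism of $X'$ which fixes $\partial X'$ pointwise. By Corollary~\ref{c:height}, $u(\sigma x)=u(x)$.

So the value of $u$ at a point of $C$ is unchanged when finitely many digits beyond the $k$th are changed. By continuity, $u=F\circ h$ on $C$ for a function $F$ on the interval $h(C)$. It is absolutely continuous because $u$ is ACL.

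Let $F_0$ be the affine function which agrees with $F$ at the endpoints of $h(C)$, and let $\alpha$ be its slope. Put $V=\f(C^\circ)$ and
\[
v=\begin{cases}F_0\circ h\circ\f^{-1}&\text{on }V,\\ h'&\text{on }X'\setminus V.\end{cases}
\]
The function $F_0\circ h\circ\f^{-1}-h'$ is ACL on $U'$ and vanishes on the frontier of $V$, and $\overline V$ is a compact subset of $U'$. Hence $v$ is ACL on~$X'$. We now use, in this order, Lemma~\ref{l:jensen}, inequality \eqref{eq:area} for $\f^{-1}$, Jensen's inequality, and \eqref{eq:area} for~$\f$:
\begin{align*}
\mu'(V)&\le|\alpha|^Q\int_V|D(h\circ\f^{-1})|^Q\,d\mu'
\le c\,|\alpha|^Q\mu(C^\circ)\\
&\le c\int_{C^\circ}|F'\circ h|^Q\,d\mu\le\mu'(V).
\end{align*}
All these are therefore equalities. Since $\mu'(V)>0$ we have $\alpha\ne0$. Equality in Jensen's inequality gives $F=F_0$.
\end{proof}

It follows that $\f$ multiplies the length of each path in $C$ by $|\alpha_C|$. Moreover, $\f(C^\circ)$ is a component over the open interval $u(C^\circ)$. Indeed, it is open and connected, and its frontier lies over the endpoints of that interval.

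\begin{lem}\label{l:slopes}
Let $x\in\Omega$, and let $k$ be so large that all cells of level $k$ containing $x$ are interior. Then $|\alpha_C|$ is the same for all these cells~$C$.
\end{lem}

\begin{proof}
There is nothing to prove if $x$ lies in an open cell of level $k$. Otherwise $t=h(x)\in W_i$ for some $i\le k$, and exactly $2n$ cells contain $x$. They all meet $h^{-1}(t)$ in the same Cantor set~$\Gamma$.

Let $t'=u(x)$. The $2n$ sets $\f(C^\circ)$ are disjoint components over intervals with endpoint $t'$, and each has $\f(x)$ in its closure. Suppose that $t'$ is not a wormhole height of $X'$. Then only one vertical line passes through $\f(x)$, and each of the $2n$ sets contains a segment of this line ending at $\f(x)$. This is impossible since $2n>2$. So $t'$ is a wormhole height.

Choose $y\in\Gamma\setminus\{x\}$ close to $x$. Lemma~\ref{l:geom}(b) now applies on both sides. For each $C$, there is a geodesic from $x$ to $y$ inside $C$, and a geodesic from $\f(x)$ to $\f(y)$ inside $\f(C)$. Hence
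\[
d'(\f x,\f y)=|\alpha_C|\,d(x,y),
\]
and so $|\alpha_C|$ does not depend on~$C$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:liouville}}

The cells in Lemma~\ref{l:slopes} cover a neighbourhood of $x$, and $\Omega$ is connected. So there is $\lambda>0$ with $|Du|=\lambda$ almost everywhere on $\Omega$. The set $\partial X$ is null. On $\f^{-1}(\partial X')$ the function $u$ takes only the values $0$ and $1$, so $Du=0$ almost everywhere there.

Since $u$ is ACL, it is $\lambda$-Lipschitz on almost every vertical path in $U$, and by continuity on all of them. By Lemma~\ref{l:geom}(a), $\f$ is locally $\lambda$-Lipschitz.

The same argument applies to $\f^{-1}$. Its constant is $1/\lambda$, because $h\circ\f^{-1}=(h'-\beta_C)/\alpha_C$ on the image of an interior cell. Thus $\f$ multiplies all lengths by~$\lambda$.\qed

\subsection{Proof of Theorem~\ref{t:global}}

Let $\f\colon X\to X'$ be a quasisymmetric homeomorphism. Both spaces are geodesic, so by Theorem~\ref{t:liouville} the map $\f$ is a similarity of some ratio~$\lambda$. By Lemma~\ref{l:geom}(d), $\f(\partial X)=\partial X'$. The function
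\[
\dist(x,\partial X)=\min\bigl(h(x),1-h(x)\bigr)
\]
has maximum $1/2$ in every Laakso space. Hence $\lambda=1$.

By Lemma~\ref{l:count}, for $0<\ell\le1/2$ the set $\{x\colon\dist(x,\partial X)<\ell\}$ has exactly $2K(\ell)$ components. So $K=K'$ on $(0,1/2]$. The ratio of consecutive values of $K$ is $n$, which gives $n=n'$. For $k\ge1$, the number $1/M_k$ is the largest $\ell\le1/2$ with $K(\ell)=n^k$, which gives $\bm=\bm'$. This proves (i)$\Rightarrow$(iii). The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are trivial.\qed

\section{Subsets and Embeddings}\label{s:local}

\subsection{Proof of Theorem~\ref{t:local}}

A bi-Lipschitz embedding extends to the closure of its domain. So (i)$\Rightarrow$(iv) follows from Proposition~\ref{p:jac}. The implication (ii)$\Rightarrow$(iv) is Proposition~\ref{p:area}(b), and (iii) clearly implies (i) and~(ii).

Suppose that (iv) holds. Choose $j$ and a large $k$ with $m'_{i+j}=m_i$ for all $i>k$. Take an open cell of level $k$ in $X$ and one of level $k+j$ in $X'$. Map the first onto the second by an increasing affine change of height, sending the digit with index $i>k$ to the digit with index $i+j$. This respects the identifications and multiplies lengths by $\lambda_j$. Its restriction to a small ball is a similarity onto an open set. Thus (iii) holds.\qed

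\subsection{Proof of Theorem~\ref{t:cohopf}}

Suppose that $\bm$ is not eventually periodic, and let $\f\colon X\to X$ be an $\eta$-quasisymmetric embedding. The only shift from $\bm$ to itself is $0$. By Proposition~\ref{p:area}(c), the function $u=h\circ\f$ satisfies $|Du|\in\{0,1\}$ almost everywhere.

Let $C$ be a cell of level $k$, and let $\delta$ be the mean of $|Du|$ over $C$. The ends of a vertical path crossing $C$ are at distance $1/M_k\ge\frac12\diam C$. So the image of this path has length at least $\diam\f(C)/(2\eta(2))$. Averaging over such paths gives
\[
0<\diam\f(C)\le2\eta(2)\,\delta/M_k .
\]
By \eqref{eq:area} and Ahlfors regularity,
\[
\delta\,\mu(C)\le\mu(\f(C))\le A_1\bigl(\diam\f(C)\bigr)^Q\le A_2\,\delta^Q\mu(C),
\]
where $A_1$ and $A_2$ do not depend on $C$. Hence $\delta\ge A_2^{-1/(Q-1)}$ for every cell. By the martingale convergence theorem, $|Du|=1$ almost everywhere. Now \eqref{eq:area} gives $\mu(\f(X))=1$. Since $\f(X)$ is compact, $\f$ is onto, and it is an isometry by Theorem~\ref{t:global}.

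Finally, let $Q>1$ be given. Choose $n$ with $b=n^{1/(Q-1)}>2$, and an integer $q>b$. Define sequences $\bm$ with values in $\{2,q\}$ by the following rule. Take $m_{k+1}=2$ if $M_k/b^k>q$, take $m_{k+1}=q$ if $M_k/b^k<1/q$, and choose freely otherwise.

All these sequences satisfy \eqref{eq:Q}. A free choice occurs infinitely often, so there are continuum many of them. Only countably many are eventually periodic, and each is related by a shift to only countably many others. So we can select continuum many which are not eventually periodic and are pairwise unrelated by shifts. By Theorem~\ref{t:local}, none of the corresponding spaces embeds quasisymmetrically in another.\qed

\begin{thebibliography}{99}

\bibitem{AER} R.~Anttila, S.~Eriksson-Bique and L.~Rainio. Conformal dimension and its attainment on self-similar Laakso-type fractal spaces. arXiv:2601.14241.

\bibitem{BW} D.~Bate and P.~Wald. Shortcut Laakso spaces, pure PI unrectifiability and differentiability of Lipschitz functions. arXiv:2510.25715.

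\bibitem{Bonk} M.~Bonk. Quasiconformal geometry of fractals. In \emph{International Congress of Mathematicians, Vol.~II}, pages 1349--1373. Eur. Math. Soc., 2006.

\bibitem{BM} M.~Bonk and S.~Merenkov. Quasisymmetric rigidity of square Sierpi\'nski carpets. \emph{Ann. of Math.}, 177:591--643, 2013.

\bibitem{BP99} M.~Bourdon and H.~Pajot. Poincar\'e inequalities and quasiconformal structure on the boundary of some hyperbolic buildings. \emph{Proc. Amer. Math. Soc.}, 127:2315--2324, 1999.

\bibitem{BP00} M.~Bourdon and H.~Pajot. Rigidity of quasi-isometries for some hyperbolic buildings. \emph{Comment. Math. Helv.}, 75:701--736, 2000.

\bibitem{Che} J.~Cheeger. Differentiability of Lipschitz functions on metric measure spaces. \emph{Geom. Funct. Anal.}, 9:428--517, 1999.

\bibitem{CK13} J.~Cheeger and B.~Kleiner. Realization of metric spaces as inverse limits, and bilipschitz embedding in $L_1$. \emph{Geom. Funct. Anal.}, 23:96--133, 2013.

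\bibitem{CK15} J.~Cheeger and B.~Kleiner. Inverse limit spaces satisfying a Poincar\'e inequality. \emph{Anal. Geom. Metr. Spaces}, 3:15--39, 2015.

\bibitem{CP} D.~Cooper and T.~Pignataro. On the shape of Cantor sets. \emph{J. Differential Geom.}, 28:203--221, 1988.

\bibitem{FM} K.~J. Falconer and D.~T. Marsh. On the Lipschitz equivalence of Cantor sets. \emph{Mathematika}, 39:223--233, 1992.

\bibitem{Hak} H.~Hakobyan. Quasisymmetrically co-Hopfian Sierpi\'nski spaces and Menger curve. Preprint, 2017.

\bibitem{HK} J.~Heinonen and P.~Koskela. Quasiconformal maps in metric spaces with controlled geometry. \emph{Acta Math.}, 181:1--61, 1998.

\bibitem{Kle} B.~Kleiner. The asymptotic geometry of negatively curved spaces: uniformization, geometrization and rigidity. In \emph{International Congress of Mathematicians, Vol.~II}, pages 743--768. Eur. Math. Soc., 2006.

\bibitem{Laa} T.~J. Laakso. Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality. \emph{Geom. Funct. Anal.}, 10:111--123, 2000.

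\bibitem{Mer} S.~Merenkov. A Sierpi\'nski carpet with the co-Hopfian property. \emph{Invent. Math.}, 180:361--388, 2010.

\bibitem{PanD} P.~Pansu. Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 14:177--212, 1989.

\bibitem{PanC} P.~Pansu. M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un. \emph{Ann. of Math.}, 129:1--60, 1989.

\bibitem{Tys} J.~Tyson. Quasiconformality and quasisymmetry in metric measure spaces. \emph{Ann. Acad. Sci. Fenn. Math.}, 23:525--548, 1998.

\bibitem{WW} X.~Wang and F.~Wen. Quasisymmetry of self-similar carpets. arXiv:2611.13725.

\bibitem{Xie} X.~Xie. Quasi-isometric rigidity of Fuchsian buildings. \emph{Topology}, 45:101--169, 2006.

\end{thebibliography}

\end{document}
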